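\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Exact finite-size law and persistent scale-free states in a non-reciprocal long-range Aubry-Andr\'e-Harper model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an analytic theory of the scale-free mobility edge found numerically in the Aubry-Andr\'e-Harper chain with non-reciprocal hopping $1/r^a$. For every $a>1$, every potential strength and generic phases, we prove that the determinant of an open chain of $L$ sites, in a point gap of index $w$, differs from its bulk value by a factor of order $L^{-|w|(a+|w|-1)}$. It follows that the open-chain eigenvalues accumulate on the bulk spectrum, and that a gap label fixes the number cut off by any gap up to a bounded error. For $|w|=1$ the end-to-end gain grows as $L^a$, which gives a skin length $L/(a\ln L)$. For $1<a<2$ we prove that no potential, however strong, removes the scale-free sector. A positive fraction of the eigenvalues is complex, they bound a point gap with a universal opening angle, and the lowest states have exactly scale-free envelopes. At strong potential this sector coexists with localized states of real energy.
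\end{abstract}

\maketitle

\section{INTRODUCTION}

Anderson showed in 1958 that disorder can trap a quantum particle~\cite{Anderson}. In three dimensions, trapped and mobile states can share one spectrum, with a mobility edge (ME) between them. Quasi-periodic potentials bring such transitions down to one dimension. The Aubry-Andr\'e-Harper (AAH) chain localizes all its states at once~\cite{AA}, but power-law hopping $1/r^a$ produces a staircase of MEs. Deng \emph{et al.}~\cite{Deng} found numerically that these lie at the fillings $\alpha^s$, where $\alpha$ is the golden mean, and noted that some extended states always seem to survive when $a<2$.

Non-reciprocal hopping adds the skin effect. With finite-range hopping, opening the boundary moves the spectrum into the point gaps and piles the states up at one end~\cite{Yao,Okuma}. Exponential hopping tails limit this effect~\cite{Gu}. For power-law tails without a potential, Wang, Jen and You~\cite{WJY} solved the case $a=0$ and found scale-free states. For $a>0$ they proposed a logarithmic correction to the skin length from a simplified model.

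Liu \emph{et al.}~\cite{Liu} combined the two ingredients. Their numerics show a scale-free ME at the Hermitian positions $\alpha^sL$, and an open-chain spectrum that drifts toward the periodic one. Peng, Cheng and Gao~\cite{Peng} extended these numerics and saw no dependence of the skin effect on the potential strength.

Existing exact results do not reach this model. The theory of Toeplitz determinants with nonzero winding~\cite{Widom,BW}, and the logarithmic law for Fisher-Hartwig eigenvectors~\cite{DGK}, need translation invariance. The Szeg\H{o} theorems for almost periodic operators~\cite{RS,EZ} concern zero index, where there is no skin effect. Localization for a cosine potential with power-law hopping has been proved for Hermitian chains with a sufficiently smooth dispersion~\cite{Cai}, whereas for $a<2$ the dispersion has a cusp. This leaves two questions. What is the exact size dependence when the potential is present? Does the scale-free sector survive a potential strong enough to localize other states?

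We answer both. Section~\ref{model} defines the model. Section~\ref{law} proves the finite-size law and locates the ME. Section~\ref{edge} proves that the scale-free sector persists and coexists with localized states. Section~\ref{disc} compares with earlier work and states what remains open, Sec.~\ref{exp} suggests a measurement, and Sec.~\ref{conc} concludes. Three technical proofs are in the appendices.

\section{MODEL}\label{model}

The single-particle Hamiltonian of Ref.~\cite{Liu} acts as
\begin{equation}
(H\psi)_j=\lambda\cos(\theta+j\omega)\psi_j-\sum_{m\ne0}J_m\psi_{j+m},\qquad
J_m=\frac{J_L}{m^a},\quad J_{-m}=\frac{J_R}{m^a}\quad(m>0).
\end{equation}
Here $J_L,J_R>0$, $\lambda\ge0$, $\omega=2\pi\alpha$ and $\alpha=(\sqrt5-1)/2$. We take $a>1$ unless stated otherwise. Two standard properties of the golden mean will be used:
\begin{equation}\label{gold}
|e^{im\omega}-1|\ge c/|m|\quad(m\neq0),\qquad
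\text{every arc of length $h\le2\pi$ contains some $m\omega$ with $1\le m\le C/h$.}
\end{equation}
Positive constants $c,C$ never depend on $L$, and $x\asymp y$ means $cy\le x\le Cy$.

The open chain $H_L$ is the restriction of $H$ to $1\le j\le L$. The bulk spectrum $\Sigma$ is the spectrum of $H$ on $\ell^2(\mathbb Z)$, which is independent of $\theta$. For $E\notin\Sigma$ put $A=H-E$ and $A_L=H_L-E$, and let $P$ project on $j\ge1$. Since $\sum|m|J_m^2<\infty$, the commutator $[A,P]$ is Hilbert-Schmidt. Thus the half-line operator $PAP$ is Fredholm. Its index $w(E)$ is independent of $\theta$ and constant on each component of $\mathbb C\setminus\Sigma$. For $\lambda=0$ it is the winding number, up to sign. We call a component with $w\ne0$ a point gap.

Transposition exchanges $J_L$ and $J_R$ and reverses $w$. The reflection $j\to L+1-j$ turns $H_L^T$ into $H_L$ at the phase
\begin{equation}\label{refl}
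\theta'=-\theta-(L+1)\omega .
\end{equation}
Finally, $\tau(X)=\int\langle0|X|0\rangle\,d\theta/2\pi$ is the trace per site, and $U(E)=\frac12\tau(\ln A^\dagger A)$ is the bulk logarithmic determinant per site.

\section{THE FINITE-SIZE LAW AND THE POSITION OF THE MOBILITY EDGE: $a>1$}\label{law}

In a point gap, a right null vector sits at one end of the chain and a left null vector at the other. A single long hop couples them, with an amplitude set by their moments. The following lemma, proved in Appendix~\ref{appA}, shows that the potential can cancel these moments only at exceptional phases.

\begin{lemma}\label{lem}
There is an open set of \emph{regular} pairs $(E,\theta)$, with $E\notin\Sigma$, such that:

(i) For each $E$, all but finitely many $\theta\in[0,2\pi)$ give regular pairs.

(ii) If $(E_*,\theta)$ is regular, so is $(E,\theta)$ for all $E$ in the component of $E_*$ outside a discrete set.

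(iii) At a regular pair with $w=n\ge0$, $PAP$ is onto. Its kernel has a basis $\phi^0,\dots,\phi^{n-1}$, continuous in $(E,\theta)$, with
\begin{equation}\label{mom}
\sum_j j^p\phi^q_j=\delta_{pq}\quad(0\le p\le q),\qquad
\sum_j j^{2\nu_q}|\phi^q_j|^2\le C,\qquad \nu_q=q+\frac{3a-1}4 ,
\end{equation}
where $C$ is locally uniform. For $w<0$ the same holds for the transposed chain.
\end{lemma}

\begin{theorem}\label{T1}
Let $a>1$, let $\lambda$ be arbitrary, and put $n=|w(E)|$. Let $(E,\theta)$ and $(E,\theta')$ stay in a compact set of regular pairs as $L\to\infty$. Then $n$ singular values of $H_L-E$ are of the exact orders $L^{-a},L^{-a-2},\dots,L^{-a-2n+2}$, and the others stay above a positive constant. Moreover, uniformly,
\begin{equation}\label{det}
\ln|\det(H_L-E)|=L\,U(E)-n(a+n-1)\ln L+O(1).
\end{equation}
\end{theorem}

Define the skin length $\xi_L$ through the gain, $\|(H_L-E)^{-1}\|=e^{L/\xi_L}$. In the point gap of a clean nearest-neighbor chain $\xi_L$ has a finite limit, and a strictly scale-free chain would have $\xi_L\propto L$. For $|w|=1$ the theorem gives instead
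\begin{equation}\label{xi}
L/\xi_L=a\ln L+O(1).
\end{equation}
The coefficient depends on neither $\lambda$ nor $J_L/J_R$.

\begin{proof}
By transposition we may assume $w=n\ge0$. Put $N=L+1$. Let $\Phi$ be the $L\times n$ matrix whose columns are the $\phi^q$, cut off to $j\le N/3$. Build $\tilde\Phi$ in the same way at the phase $\theta'$, and reflect it. Let $Q$ project on $j\le L$. By Eq.~\eqref{refl}, $QAQ$ is a reflected transpose of $PAP$ at the phase $\theta'$. It is therefore bounded below, and the columns of $\tilde\Phi$ are its truncated left null vectors. By Eq.~\eqref{mom}, the $q$th columns of $A_L\Phi$ and $A_L^T\tilde\Phi$ have norm $O(L^{-\nu_q})$.

\emph{Large singular values.} Let $\psi$ be a unit vector orthogonal to the columns of $\Phi$. Let $\eta_j$ be $1$ for $j\le N/3$, $0$ for $j\ge2N/3$, and linear in between. Then
$\|[A,\eta]\|\le\sum_mJ_m\min(1,3|m|/N)\to0$.
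The projection of $\eta\psi$ on $\ker PAP$ is $o(1)$, so
\[
\|\eta\psi\|\le C\|PA\eta\psi\|+o(1)\le C\|A_L\psi\|+o(1).
\]
Using $QAQ$ gives the same bound for $(1-\eta)\psi$. Hence $\|A_L\psi\|\ge c$.

\emph{Small singular values.} Complete $\Phi$ and $\tilde\Phi$ by orthonormal bases $\Phi_\perp$ and $\tilde\Phi_\perp$ of the orthogonal complements of their columns. The resulting square matrices and their inverses are bounded, and
\[
(\tilde\Phi,\tilde\Phi_\perp)^TA_L(\Phi,\Phi_\perp)=
\begin{pmatrix}\mathsf G&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}.
\]
Row $p$ of $\mathsf B$ is $O(L^{-\nu_p})$ and column $q$ of $\mathsf C$ is $O(L^{-\nu_q})$. By the previous step, $\mathsf D^{-1}$ is bounded. Bounded triangular factors thus reduce the matrix to $\mathsf G'\oplus\mathsf D$, with $\mathsf G'=\mathsf G-\mathsf B\mathsf D^{-1}\mathsf C$. Since $\nu_p+\nu_q>a+p+q$,
\[
\mathsf G'_{pq}=-J_R\sum_{i,j\le N/3}\frac{\phi^p_i(\theta')\,\phi^q_j(\theta)}{(N-i-j)^a}+o(L^{-a-p-q}).
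\]
Because $\nu_q>q+\frac12$, the sum $\sum_jj^q|\phi^q_j|$ converges uniformly. Taylor's formula and Eq.~\eqref{mom} then give, for smooth $g$ on $[0,\frac13]$,
\[
N^q\sum_{j\le N/3}\phi_j^q\,g(j/N)=g^{(q)}(0)/q!+o(1)\|g\|_{C^{q+1}} .
\]
Apply this in both variables to $(1-x-y)^{-a}$. With $\Gamma$ denoting Euler's function,
\begin{equation}
L^{a+p+q}\,\mathsf G'_{pq}\longrightarrow-J_R\,\frac{\Gamma(a+p+q)}{\Gamma(a)\,p!\,q!}.
\end{equation}
Up to a constant, the limit is the Gram matrix of the monomials $t^p/p!$ for the weight $t^{a-1}e^{-t}$. Its leading principal minors are therefore nonzero. The largest $k\times k$ minor of $\mathsf G'$ is thus of order $L^{-ka-k(k-1)}$, and so is the product of its $k$ largest singular values. This gives the stated orders. The dominant part of $A_L^{-1}$ is $\Phi\,\mathsf G'^{-1}\tilde\Phi^T$, so the gain is indeed end to end.

\emph{Determinant.} Let $\mathcal D=\left(\begin{smallmatrix}0&A\\A^\dagger&0\end{smallmatrix}\right)$, and let $P_L$ project on $[1,L]$. Choose a smooth even function $f$ equal to $\ln|x|$ for $c\le|x|\le\|A\|$, where $c$ lies below $1/\|A^{-1}\|$ and below the large singular values. We use the inequality~\cite{LS}
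\[
|\mathrm{tr}\,P_Lf(\mathcal D)P_L-\mathrm{tr}\,f(P_L\mathcal DP_L)|\le\tfrac12\|f''\|_\infty\|(1-P_L)\mathcal DP_L\|_{\rm HS}^2 .
\]
It follows by expanding $f$ to second order about each eigenvalue of $P_L\mathcal DP_L$. Its right side is $O(1)$.

The first trace is $\sum_{j=1}^Lh(\theta+j\omega)$ for a real-analytic $h$ of mean $2U$. Summing the Fourier series of $h$ with Eq.~\eqref{gold} gives $2LU+O(1)$. The second trace is twice the sum of $f$ over the singular values of $A_L$. Replacing $f$ by $\ln$ on the $n$ small ones yields Eq.~\eqref{det}.
\end{proof}

\begin{corollary}\label{cor}
For all but countably many $\theta$, the following hold as $L\to\infty$ through the Fibonacci numbers.

(i) Each compact subset of $\mathbb C\setminus\Sigma$ contains a bounded number of eigenvalues of $H_L$.

(ii) A simple closed contour in $\mathbb C\setminus\Sigma$ encloses $(p+q\alpha)L+O(1)$ eigenvalues, with integers $p,q$. These integers do not change when $J_L,J_R,a,\lambda$ vary continuously, as long as $\Sigma$ avoids the contour.
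\end{corollary}

\begin{proof}
Pick one energy in each component of $\mathbb C\setminus\Sigma$. Discard the countably many $\theta$ for which $\theta$ or $-\theta-\omega$ is irregular at one of these energies. Along Fibonacci sizes, $\theta'\to-\theta-\omega$. By Lemma~\ref{lem}(ii), Theorem~\ref{T1} then holds uniformly near any contour that avoids a discrete set.

We have $2\partial_EU=-\tau(A^{-1})$, which is holomorphic. The $O(1)$ term in Eq.~\eqref{det} is thus harmonic near the contour, so its gradient is bounded too. Therefore $\mathrm{tr}\,A_L^{-1}=L\tau(A^{-1})+O(1)$. Integrating shows that the contour encloses $L\tau(\Pi)+O(1)$ eigenvalues, where $\Pi$ is the corresponding Riesz projection of $H$.

Small circles have $\Pi=0$, which proves (i). By (i), the count also holds for contours that meet the discrete set. Finally, $\Pi$ is an idempotent in the irrational rotation algebra, and the trace of any such idempotent lies in $\mathbb Z+\alpha\mathbb Z$~\cite{PV}. Since $\tau(\Pi)$ is continuous in the parameters, it is constant.
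\end{proof}

The fillings $\alpha$, $\alpha^2=1-\alpha$, $\alpha^3=2\alpha-1,\dots$ have this form. An ME lying in a gap therefore cannot be moved by non-reciprocity or by opening the chain, unless that gap closes.

\section{THE SCALE-FREE MOBILITY EDGE: $1<a<2$}\label{edge}

We now show that a point gap exists at every $\lambda$. Put $b=a-1$, and define the angle $\chi$ by
\begin{equation}\label{angle}
\tan\chi=\frac{|J_L-J_R|}{J_L+J_R}\tan\frac{\pi b}2 ,\qquad 0\le\chi<\frac{\pi b}{2}.
\end{equation}
For $F$ vanishing outside $[0,1]$, let
\[
(\mathcal SF)(x)=\int_0^\infty\frac{J_L[F(x)-F(x+y)]+J_R[F(x)-F(x-y)]}{y^a}\,dy .
\]
We define this operator on $L^2(0,1)$ by its sectorial form on the Sobolev space $H^{b/2}$. It has a compact inverse and does not involve $\lambda$.

\begin{theorem}\label{T2}
Let $1<a<2$ and $J_L\ne J_R$, and let $\lambda$ be arbitrary.

(a) There are $E_0<-\lambda$ and a continuous positive periodic function $u$ such that $u_j=u(\theta+j\omega)$ solves $Hu=E_0u$. We normalize $u(x)u(-x)$ to have mean $1$, and put $Z=\bar u^2$, where $\bar u$ is the mean of $u$.

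(b) For each $\epsilon\in(0,\chi)$, the part of $\Sigma\setminus\{E_0\}$ close enough to $E_0$ lies in the wedges $|\arg(E-E_0)\mp\chi|<\epsilon$. Between the wedges, $|w|=1$.

(c) For the phases and sizes of Corollary~\ref{cor}, each neighborhood of $E_0$ contains at least $cL$ non-real eigenvalues of $H_L$ for large $L$.

(d) $\mathcal S$ has infinitely many eigenvalues. For each eigenvalue $\zeta$ and every $\theta$, $H_L$ has eigenvalues and eigenvectors
\begin{equation}\label{sf}
E=E_0+[Z\zeta+o(1)]L^{1-a},\qquad \psi_j\propto u(\theta+j\omega)F(j/L),
\end{equation}
where $\mathcal SF=\zeta F$. Here $F(j/L)$ denotes a cell average, and the relative $\ell^2$ error in $\psi$ tends to zero.
\end{theorem}

\begin{theorem}\label{T3}
Let $a>1$ and $0<\eta<1$. For all sufficiently large $\lambda$ and almost every $\theta$, there is a set of sites $j$ of density at least $1-\eta$ with the following property. The infinite chain has an eigenvector with $\|\psi-\delta_j\|_{\ell^1}\le\eta$, and its energy is real and at least $-(1-c)\lambda$.
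\end{theorem}

Thus for $1<a<2$ and all large $\lambda$, a complex scale-free sector lies at the bottom of the spectrum and real localized states lie above it. Theorem~\ref{T2}(a) is proved in Appendix~\ref{appB} and Theorem~\ref{T3} in Appendix~\ref{appC}. The rest of Theorem~\ref{T2} follows from a ground-state transformation and averaging, as in the homogenization of L\'evy-type operators~\cite{KPZ}.

\emph{Two estimates.} By reflection, $\tilde u_j=u(-\theta-j\omega)$ is a left eigenvector at $E_0$. Regard $u$ and $\tilde u$ as diagonal matrices, and put $\rho=\tilde uu$ and $\mathcal A=\tilde u(H-E_0)u$. Then
\[
(\mathcal Ag)_j=\tilde u_j\sum_mJ_mu_{j+m}(g_j-g_{j+m}).
\]
Let $\hat k\in[-\pi,\pi]$ be the momentum operator. The clean dispersion, measured from its value at $k=0$, is
\[
\sigma(k)=\sum_mJ_m(1-e^{imk})=\sigma_0(k)+O(|k|),\qquad
\sigma_0(k)=-\Gamma(1-a)\left[J_L(-ik)^b+J_R(ik)^b\right],
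\]
by the expansion of the polylogarithm. It is smooth away from $k=0$. The function $\sigma_0$ is the symbol of $\mathcal S$, and its range is the pair of rays $\arg z=\pm\chi$. The row and column sums of $\mathcal A$ vanish, so
\begin{equation}\label{coer}
\mathrm{Re}\langle g,\mathcal Ag\rangle=\tfrac12\sum_{j,m}\tilde u_jJ_mu_{j+m}|g_j-g_{j+m}|^2\ge c\langle g,|\hat k|^bg\rangle .
\end{equation}
The second estimate concerns slowly varying vectors. If $\|\hat kg\|\le C\kappa\|g\|$, then as $\kappa\to0$,
\begin{equation}\label{slow}
\|\mathcal A^\dagger g-\bar u\,u\,\sigma_0(\hat k)^\dagger g\|=o(\kappa^b)\|g\| .
\end{equation}
To see this, write $(\mathcal A^\dagger g)_j=u_j\sum_mJ_m\tilde u_{j-m}(g_j-g_{j-m})$. Split $\tilde u$ into its mean, finitely many nonzero harmonics, and a remainder of supremum at most $\epsilon$.
\begin{itemize}
\item The mean gives the main term, with error $O(\kappa)\|g\|$.
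\item A harmonic $l\neq0$ gives a multiplier of modulus $|\sigma(k+l\omega)-\sigma(l\omega)|\le C_l|k|$, and contributes $O(\kappa)\|g\|$.
\item The remainder contributes at most $C\epsilon\sum_mJ_m\min(1,|m|\kappa)\|g\|\le C\epsilon\kappa^b\|g\|$.
\end{itemize}
Since $b<1$ and $\epsilon$ is arbitrary, Eq.~\eqref{slow} follows.

\begin{proof}[Proof of (b)]
Let $z$ range over a compact set disjoint from the two closed rays. For $0\le t\le1$ put $\mathcal A_t=(1-t)\mathcal A+tZ\sigma(\hat k)$ and $\rho_t=(1-t)\rho+t$. The lower bound \eqref{coer} holds for $\mathcal A_t$. So does Eq.~\eqref{slow}, with $\bar uu$ replaced by a continuous quasi-periodic function of mean $Z$.

Let $\|g\|=1$ and $r=(\mathcal A_t-\kappa^bz\rho_t)g$, and suppose $\|r\|\le\kappa^b$. Let $g_<$ be the part of $g$ with $|k|\le R\kappa$. Equation~\eqref{coer} gives $\|g-g_<\|\le CR^{-b/2}$. Put
\[
g'=\kappa^b\left[(Z\sigma_0(\hat k)-\kappa^bz)^\dagger\right]^{-1}g_< .
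\]
Then $\|g'\|+\kappa^{-b}\|\sigma_0(\hat k)^\dagger g'\|\le C$, independently of $R$.

Between two vectors with momenta in $|k|\le R\kappa$, a continuous quasi-periodic function may be replaced by its mean, with error $o(1)$. Indeed, each nonzero harmonic shifts this interval off itself when $\kappa$ is small. With Eq.~\eqref{slow}, this gives
\[
\kappa^{-b}\langle g',r\rangle=\|g_<\|^2+O(R^{-b/2})+o(1).
\]
Taking $R$ large and then $\kappa$ small, we get $\|r\|\ge c\kappa^b$. The same argument applies to the adjoint. Hence $\mathcal A_t-\kappa^bz\rho_t$ is invertible for all $t$. At $t=0$ this says that $E_0+\kappa^bz\notin\Sigma$.

The half-line index is constant in $t$. At $t=1$ it is, up to sign, the winding number of $Z\sigma$ about $\kappa^bz$. Now $\mathrm{Im}\,\sigma=(J_R-J_L)\sum_{m>0}m^{-a}\sin mk$, and
\[
\sum_{m>0}\frac{\sin mk}{m^a}=\frac{\sin k}{\Gamma(a)}\int_0^\infty\frac{y^{a-1}e^{-y}\,dy}{|1-e^{ik-y}|^2}.
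\]
The curve $\sigma$ thus crosses the real axis only at $\sigma(0)=0$ and $\sigma(\pi)>0$. It winds once around small positive numbers, so $|w|=1$ between the wedges.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\mu$ be any weak limit of the normalized eigenvalue distributions. By Corollary~\ref{cor} it is supported in $\Sigma$. By (b), it suffices to show that $\mu$ charges every neighborhood of $E_0$ and has no atom at $E_0$.

The operator $H-E_0$ is similar to $\rho^{-1/2}\mathcal A\rho^{-1/2}$. Cauchy-Schwarz and Eq.~\eqref{coer} give $\|\mathcal Ag\|^2\le C\,\mathrm{Re}\langle g,\mathcal Ag\rangle$. The numerical range then shows that $|E-E_0|^2\le C\,\mathrm{Re}(E-E_0)$ on $\Sigma$.

Since $[H,P_L]$ is bounded in Hilbert-Schmidt norm, $L^{-1}\mathrm{tr}\,H_L^l\to\tau(H^l)$ for every $l$. Hence
\begin{equation}\label{heat}
\int e^{-t(E-E_0)}\,d\mu(E)=\int p_t(0,0)\,\frac{d\theta}{2\pi},\qquad p_t=e^{-t\rho^{-1}\mathcal A}.
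\end{equation}
Here $p_t$ is the transition kernel of a random walk $X_t$ with jump rates $J_mu_{j+m}/u_j\asymp|m|^{-a}$.

These rates give $\mathbb E|X_t|^{b/2}\le Ct$ and $p_1(j,0)\ge c(1+|j|)^{-a}$. Thus $p_{t+1}(0,0)\ge ct^{-2a/b}$ for $t\ge1$. If $\mu$ vanished near $E_0$, the left side of Eq.~\eqref{heat} would decay exponentially, a contradiction.

Next, $|k|^{-b}$ is integrable, so Eq.~\eqref{coer} implies $|g_0|^2\le C\,\mathrm{Re}\langle g,\mathcal Ag\rangle$. For $g=p_t\delta_0$ we have $\partial_t\langle g,\rho g\rangle=-2\,\mathrm{Re}\langle g,\mathcal Ag\rangle$. Hence $\int_0^\infty p_t(0,0)^2dt\le C$. The left side of Eq.~\eqref{heat} tends to $\mu(\{E_0\})$ as $t\to\infty$, so this number is zero.
\end{proof}

\begin{proof}[Proof of (d)]
Identify vectors on $[1,L]$ with step functions on $[0,1]$. Let $\mathcal A_L=P_L\mathcal AP_L$. Let $K_L$ be the projection of $L^2(0,1)$ on step functions, followed by $(L^b\mathcal A_L)^{-1}\rho$. An eigenvector $g$ of $K_L$ with eigenvalue $1/[L^b(E-E_0)]$ corresponds to the eigenvector $ug$ of $H_L$ with energy $E$.

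By Eq.~\eqref{coer} and the Poincar\'e inequality, the $K_L$ map the unit ball into one bounded set of $H^{b/2}$ functions supported in $[0,1]$. This set is precompact in $L^2$.

Let $g$ be a limit point of $K_Lf$. Test the defining equation against samples of $G\in C_c^\infty(0,1)$, and use Eq.~\eqref{slow} with $\kappa=1/L$. Since $u\to\bar u$ and $\rho\to1$ weakly, we obtain $Z\langle\mathcal S^\dagger G,g\rangle=\langle G,f\rangle$. Hence $K_L\to(Z\mathcal S)^{-1}$ strongly. For a strongly convergent, collectively compact sequence, nonzero eigenvalues converge with their multiplicities, and eigenvectors approach the limiting eigenspaces~\cite{Osborn}. This proves Eq.~\eqref{sf}.

Finally, a compact operator has a complete set of root vectors if its numerical range lies in a sector of opening $\pi/p$, $p\ge1$, and its $l$th singular value is $o(l^{-1/p})$~\cite{GK}. For $\mathcal S^{-1}$ the opening is $2\chi<\pi b$ and the singular values are $O(l^{-b})$. So $\mathcal S$ has infinitely many eigenvalues.
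\end{proof}

\section{DISCUSSION}\label{disc}

Table~\ref{tab} compares the results with earlier work. Theorem~\ref{T2} supplies a point gap with $|w|=1$, so Eq.~\eqref{xi} applies at every $\lambda$ when $1<a<2$. For the parameters $a=1.5$, $J_R/J_L=0.5$ of Ref.~\cite{Liu}, the gain grows as $L^{3/2}$ and $\tan\chi=1/3$.

\begin{table}[h]
\caption{Earlier findings and the statements proved here.}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
&Earlier work&Present work\\ \hline
Open-chain spectrum&Drifts to the bulk spectrum, numerical~\cite{Liu,Peng}&$O(1)$ outliers for $a>1$, all $\lambda$\\
Skin length&$\propto L$~\cite{Liu}; logarithmic correction at $\lambda=0$~\cite{WJY,DGK}&Eq.~\eqref{xi} for $a>1$, all $\lambda$\\
ME position&$\alpha^sL$, numerical~\cite{Deng,Liu}&Gap label, with error $O(1)$\\
Scale-free sector&First few steps of the staircase~\cite{Liu,Peng}&Present at all $\lambda$ for $1<a<2$\\
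Coexistence&Numerical~\cite{Liu,Peng}&Proved at large $\lambda$ for $1<a<2$\\ \hline
\end{tabular}
\end{table}

Exactly scale-free states also exist at every $\lambda$ for $0<a<1$, for a simpler reason. The potential drops out of $L^{a-1}H_L$. By the Schur test, this matrix converges in norm to the compact operator on $L^2(0,1)$ with kernel $-J_L(y-x)^{-a}$ for $y>x$ and $-J_R(x-y)^{-a}$ for $y<x$. Each nonzero eigenvalue of that operator gives states with a size-independent envelope.

Several points remain open. Equation~\eqref{xi} concerns the response inside a point gap. We determine individual scale-free eigenvectors only at fixed mode number, and not at fixed energy away from $E_0$. Theorem~\ref{T3} concerns the infinite chain, and for a finite chain it gives only approximate eigenvectors. We do not prove that a single edge separates the two sectors, or that a particular gap $\alpha^s$ is open. The multifractal states reported for $a<1$ are not treated.

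\section{EXPERIMENTAL REALIZATION}\label{exp}

Equation~\eqref{xi} can be tested by linear response. Non-reciprocal circuits realize a prescribed hopping matrix as an admittance matrix~\cite{Helbig}, and a uniform grounding admittance sets $E$. One would drive one end at an energy inside the point gap and record the largest response near the other end. For $|w|=1$ and generic phase, the logarithm of this gain should grow as $a\ln L$ over Fibonacci sizes. Changing $\lambda$ should change only the bounded offset, as long as $E$ remains in such a gap.

\section{CONCLUSIONS}\label{conc}

For every $a>1$, the open non-reciprocal long-range AAH chain obeys the finite-size law \eqref{det}, whose exponent depends only on $a$ and the index. This law explains why the open-chain spectrum approaches the bulk spectrum and why an ME in a gap stays at a fixed filling. For $1<a<2$ the scale-free sector survives every potential strength, with the universal angle \eqref{angle} and the envelopes \eqref{sf}. At strong potential it coexists with localized states of real energy.

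\appendix

\section{Null vectors of the half-line}\label{appA}

We prove Lemma~\ref{lem}. The main step is a quasi-periodic version of Coburn's lemma, which says that a nonzero scalar Toeplitz operator cannot have both a kernel and a cokernel~\cite{Coburn}.

Let $X_\nu(x)$ be the space of sequences supported on $j\ge x$ with $\sum(1+|j|)^{2\nu}|\phi_j|^2<\infty$. Take an integer $q\ge0$, and $\nu\ge0$ with $q-\frac12<\nu<q+a-\frac12$. Let $X^q_\nu(x)$ be the subspace of codimension $q$ on which $\sum j^p\phi_j=0$ for $p<q$. Let $A_{x,y}$ be $A$ acting on this subspace, followed by restriction to $j\ge y$.

\emph{Step 1: $A_{x,y}:X^q_\nu(x)\to X_\nu(y)$ is Fredholm, with index $w+y-x-q$.} Translations preserve the moment conditions, and raising $y$ by one raises the index by one. So we may take $x=y=1$.

Subtract from $A_{ij}$ the Taylor polynomial in $j$ of $-J_R(i-j)^{-a}$, of degree $q-1$, and call the result $A'_{ij}$. Then $A'=A$ on $X^q_\nu(1)$. Put $K_{ij}=(i/j)^\nu A'_{ij}-A_{ij}$. We have
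\begin{align*}
|K_{ij}|&\le Ci^{\nu-a-q}j^{q-\nu}+Ci^{-a}&&(j<i/2),\\
|K_{ij}|&\le C|i-j|^{-a}\min(1,|i-j|/i)+C\sum_{p<q}i^{\nu-a-p}j^{p-\nu}&&(j\ge i/2),
\end{align*}
where the first term of the second line is absent for $i=j$. The first term of the first line is square summable because $\nu<q+a-\frac12$ and $a>1$. The last sum is square summable because $\nu>q-\frac12$ and $a>1$. The other two terms need only $a>1$.

Thus $K$ is Hilbert-Schmidt, and $A'$ has index $w$ on $X_\nu(1)$. Restricting to codimension $q$ lowers the index by $q$.

\emph{Step 2: generic kernels.} For an analytic family of Fredholm operators on a connected domain, the kernel dimension takes its minimum outside a discrete set~\cite{GGK}. Our family is analytic and Fredholm for $\theta$ in a complex strip. So $\mathcal N(x,y)=\ker A_{x,y}$ has a fixed dimension for all but finitely many real $\theta$. A translation only shifts $\theta$, so this dimension is a function $d(r)$ of $r=y-x$.

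Choose $\theta$ generic for all $x,y$ at once. The spaces $\mathcal N(x+1,y)$ and $\mathcal N(x,y-1)$ have codimension at most one in $\mathcal N(x,y)$, and their intersection is $\mathcal N(x+1,y-1)$. Hence
\[
d(r)-d(r-1)\in\{0,1\},\qquad d(r)-2d(r-1)+d(r-2)\ge0 .
\]
At fixed $y$, the finite-dimensional spaces $\mathcal N(x,y)$ decrease with $x$ and have trivial intersection. So $d(r)=0$ for very negative $r$. At fixed $x$, the annihilators of the ranges are supported on $j\ge y$ and decrease with $y$. They vanish for large $y$ for the same reason, so $d(r)=w+r-q$ for large $r$. These facts force
\begin{equation}\label{dim}
d(r)=\max(0,\,w+r-q).
\end{equation}

\emph{Step 3: regular pairs.} Let $w=n\ge0$. Call $(E,\theta)$ regular if $A_{1,1}$ is onto for $(q,\nu)=(0,0)$, and for $(q,\nu_q)$ and $(q+1,\nu_q)$ with $0\le q<n$. This is an open condition. All these indices are nonnegative, so Eq.~\eqref{dim} gives (i). Analyticity in $E$ gives (ii).

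At a regular pair, the kernels for $(q,\nu_q)$ and $(q+1,\nu_q)$ have dimensions $n-q$ and $n-q-1$. The first therefore contains vectors whose $q$th moment is $1$. Let $\phi^q$ be the one of least weighted norm. It varies continuously, because the operators are onto. The $\phi^q$ are independent by Eq.~\eqref{mom}, so they span the $n$-dimensional kernel of $PAP$. This proves (iii). For $w<0$, use the transposed chain. \hfill$\square$

\section{The ground state at arbitrary potential strength}\label{appB}

We prove Theorem~\ref{T2}(a). On periodic functions put
$\mathcal Hf(x)=\lambda\cos x\,f(x)-\sum_mJ_mf(x+m\omega)$.
This operator is bounded on $C^2$. The function $f_t=e^{-t\mathcal H}1$ is positive, and we put $g_t=\ln f_t$. Write $\Delta_hg(x)=2g(x)-g(x+h)-g(x-h)$ and $\beta=2-a$. We show that, for a sufficiently small $\ell\le1$,
\begin{equation}\label{cone}
\Delta_hg_t(x)\le(|h|/\ell)^\beta\qquad\text{for all }x,h\text{ and }t\ge0.
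\end{equation}
The proof is a maximum principle for differences, in the spirit of Ishii and Lions~\cite{IL}.

First, Eq.~\eqref{cone} implies H\"older continuity. If $o(h)=\sup_x[g(x+h)-g(x)]$, it gives $2o(h)\le o(2h)+(|h|/\ell)^\beta$. Since $o$ is bounded, iteration yields
\begin{equation}\label{hol}
|g(x+h)-g(x)|\le\Lambda(|h|/\ell)^\beta,\qquad\Lambda=1/(2-2^\beta).
\end{equation}

By periodicity and evenness, it suffices to prove Eq.~\eqref{cone} for $0<h\le\pi$. We have $g_0=0$, and $\Delta_hg_t=O(h^2)$ on bounded time intervals. If Eq.~\eqref{cone} failed, there would be a first time at which $\Delta_hg(x)=\delta:=(h/\ell)^\beta$ for some $x$ and some $h>0$. At that time Eqs.~\eqref{cone} and \eqref{hol} hold, and
\begin{equation}\label{touch}
0\le\partial_t\Delta_hg(x)\le\lambda h^2-\sum_mJ_mW(x+m\omega),
\end{equation}
where, by the arithmetic-geometric mean inequality,
\[
W(y)=\frac{f(y+h)}{f(x+h)}+\frac{f(y-h)}{f(x-h)}-2\frac{f(y)}{f(x)}
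\ge2\frac{f(y)}{f(x)}\left(e^{[\delta-\Delta_hg(y)]/2}-1\right)\ge0 .
\]
We exhibit one term of the sum that is at least $c\ell^{-\beta}h^2$, with $c$ independent of $\ell$ and $\lambda$. Let $y_*$ be a maximum point of $f$.

\emph{Case $\delta\le2\Lambda+4$.} Let $M=\lceil8\Lambda\rceil$. The sum $\sum_{l=1}^M\Delta_hg(y_*+lh)$ telescopes and is at most $2\Lambda\delta$. So one of its terms is at most $\delta/4$. Fix $\epsilon<1$ with $4\Lambda\epsilon^\beta\le\frac14$. By Eq.~\eqref{gold}, some $y=x+m\omega$ with $1\le m\le C/h$ lies within $\epsilon h$ of the corresponding point. Equation~\eqref{hol} then gives $\Delta_hg(y)\le\delta/2$ and $f(y)\ge cf(y_*)\ge cf(x)$. Therefore
$J_mW(y)\ge ch^a\delta=c\ell^{-\beta}h^2$.

\emph{Case $\delta>2\Lambda+4$.} For one choice of sign, $f(x\pm h)\le e^{-\delta/2}f(x)$. Choose $y=x+m\omega$ with $1\le m\le C/\ell$ so that $y\pm h$ lies within $\ell$ of $y_*$. Then $f(y\pm h)\ge e^{-\Lambda}f(y_*)$, so
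$W(y)\ge e^{\delta/2-\Lambda}-2\ge c\delta^{2/\beta}$.
Therefore $J_mW(y)\ge c\ell^a(h/\ell)^2=c\ell^{-\beta}h^2$.

Because $\beta>0$, we can choose $\ell$ with $c\ell^{-\beta}>\lambda$. This contradicts Eq.~\eqref{touch} and proves Eq.~\eqref{cone}.

By Eq.~\eqref{hol}, $\max f_t/\min f_t$ is bounded in $t$. Positivity of the evolution makes $\max f_t$ submultiplicative and $\min f_t$ supermultiplicative. Hence $f_t\asymp e^{-E_0t}$ for some real $E_0$. The averages $u_T=T^{-1}\int_0^Te^{E_0t}f_t\,dt$ are equicontinuous and bounded above and below, and they satisfy $(\mathcal H-E_0)u_T=O(1/T)$. Any uniform limit point is the required $u$. Evaluating $\mathcal Hu=E_0u$ at $x=\pi$ gives $E_0<-\lambda$. \hfill$\square$

\section{Localized states with real energy}\label{appC}

We prove Theorem~\ref{T3} by Aubry duality and a Newton scheme of Dinaburg-Sinai type~\cite{DS}. To reach every $a>1$, we measure errors by their largest Fourier coefficient and changes of basis by the sum of their coefficients.

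Fix $0<\epsilon<a-1$ and $\gamma>0$, and assume
\begin{equation}\label{dio}
|e^{i(2\theta+m\omega)}-1|\ge\gamma(1+|m|)^{-1-\epsilon}\qquad\text{for all }m.
\end{equation}
This excludes a set of phases of measure $O(\gamma)$. Constants below may depend on $\gamma$ but not on $\lambda$.

Put $p(k)=\sum\psi_je^{ijk}$, $v(k)=(2/\lambda)\sum J_me^{-imk}$ and $\mathcal E=2E/\lambda$. The eigenvalue equation becomes
\begin{equation}\label{dual}
e^{i\theta}p(k+\omega)+e^{-i\theta}p(k-\omega)=[\mathcal E+v(k)]\,p(k).
\end{equation}
We look for $\mathcal E$ and $B$ with $T(k)B(k)=B(k+\omega)R$, where
\[
T=\begin{pmatrix}\mathcal E+v&-1\\1&0\end{pmatrix},\qquad
R=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix}.
\]
For $v=0$ a solution is $\mathcal E_0=2\cos\theta$ and $B_0=\left(\begin{smallmatrix}1&1\\e^{-i\theta}&e^{i\theta}\end{smallmatrix}\right)$. We use the norms
\[
|F|_N=\sup_m|\hat F_m|e^{|m|/N},\qquad\|F\|_N=\sum_m|\hat F_m|e^{|m|/N}.
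\]
They obey $|FG|_N,|GF|_N\le|F|_N\|G\|_N$ and $\|F\|_{2N}\le CN|F|_N$.

At stage $n$, put $N=2^n$ and let $v_n$ be $v$ truncated to $|m|\le N$. Let $T_n$ be $T$ formed with $\mathcal E_n$ and $v_n$. Suppose that $\det B_n=\det B_0$, that $\|B_n-B_0\|_N\le\lambda^{-1/2}$, and that
\[
R^{-1}B_n(k+\omega)^{-1}T_nB_n(k)=1+F_n,\qquad|F_n|_N\le\varepsilon_n:=KN^{-a}/\lambda .
\]
This holds at $n=0$ if $K$ is large.

Changing $\mathcal E_n$ by $\delta$ adds $\delta W$ to $F_n$, where $W=R^{-1}B_n(k+\omega)^{-1}\mathrm{diag}(1,0)B_n(k)$. The mean of $W_{11}-W_{22}$ is $1/(i\sin\theta)+O(\lambda^{-1/2})$. So we can choose $\delta=O(\varepsilon_n)$ such that the diagonal entries of $F'=F_n+\delta W$ have equal means. Put $\mathcal E_{n+1}=\mathcal E_n+\delta$. Since $\det(1+F')=1$, we have $\mathrm{tr}\,F'=-\det F'$, and hence $|\mathrm{tr}\,F'|_{2N}\le CN\varepsilon_n^2$.

The traceless part $F^\circ$ of $F'$ has diagonal entries of mean zero. We can therefore solve
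\[
R^{-1}Y(k+\omega)R-Y(k)=F^\circ(k)
\]
for a traceless $Y$. The divisors are $e^{im\omega}-1$ with $m\ne0$, and $e^{i(m\omega\pm2\theta)}-1$. For $|m|\le M$, the angles in each family are $c/M$-separated by Eq.~\eqref{gold}. With Eq.~\eqref{dio}, the inverse divisors sum to at most $C(M^{1+\epsilon}+M\ln M)$. Summing over dyadic $M$ gives $\|Y\|_{2N}\le CN^{1+\epsilon}\varepsilon_n$.

Put $B_{n+1}=B_ne^Y$. Then $1+F'$ is replaced by $e^{-Y-F^\circ}(1+F')e^Y$. We use the identity
\[
e^{-Y-F^\circ}=e^{-Y}-\int_0^1e^{-t(Y+F^\circ)}F^\circ e^{-(1-t)Y}dt .
\]
It shows that the new matrix equals $1+\frac12\mathrm{tr}\,F'$, up to terms that each contain one factor $F'$ or $F^\circ$ and at least one further factor $Y$, $F'$ or $F^\circ$. The new error is thus at most $CN^{1+\epsilon}\varepsilon_n^2$ in $|\cdot|_{2N}$. Replacing $v_n$ by $v_{n+1}$ adds at most $CN^{-a}/\lambda$. Hence
\[
|F_{n+1}|_{2N}\le CN^{-a}/\lambda+CN^{1+\epsilon}\varepsilon_n^2\le\varepsilon_{n+1},
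\]
provided that $K$ is chosen large and then $\lambda$ large. The sum of the norms of all the $Y$'s is at most $C\sum_n2^{n(1+\epsilon-a)}K/\lambda=O(1/\lambda)$, so the induction closes.

In the limit we obtain $\mathcal E=2\cos\theta+O(1/\lambda)$ and a solution $B$ whose Fourier coefficients differ from those of $B_0$ by $O(1/\lambda)$ in $\ell^1$. The entry $B_{11}$ solves Eq.~\eqref{dual} and gives an eigenvector $\psi$. The entry $B_{12}$ solves it with $\theta\to-\theta$. After the reflection $j\to-j$, it gives a left eigenvector $\tilde\psi$ with the same energy. Both vectors are $\delta_0+O(1/\lambda)$ in $\ell^1$.

Since $H$ is real, $\psi^*$ is an eigenvector with energy $E^*$. Because $\tilde\psi^T\psi^*\ne0$, we must have $E=E^*$. Equation~\eqref{dio} at $m=0$ keeps $\cos\theta$ away from $-1$, so $E\ge-(1-c)\lambda$.

Finally, apply this result at every site $j$ for which $\theta+j\omega$ satisfies Eq.~\eqref{dio}. By the ergodic theorem, these sites have density $1-O(\gamma)$ for almost every $\theta$. Choosing $\gamma$ small and then $\lambda$ large proves Theorem~\ref{T3}. \hfill$\square$

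\end{document}
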